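\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\M{{\mathbb M}}
\def\B{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{Tr}
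\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary value problems and functional calculus]{Elliptic boundary value problems beyond the Muckenhoupt range: holomorphic functional calculus and rough boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parameter-elliptic problems of order $2m$ with operator-valued coefficients and general boundary conditions of highest order $m^*$. We show that they have a bounded $H^\infty$-calculus on $L^p$ with the weight $\dist(\cdot,\partial\dom)^\gamma$ for $-1<\gamma<(2m-m^*)p-1$, and on associated Sobolev spaces of every order. The upper bound is optimal for each such problem. This answers questions of Lindemulder--Veraar and Hummel--Lindemulder and gives maximal regularity for rough boundary data. The H\"older condition on the leading coefficients in the unweighted theory is replaced by the modulus of continuity $(\log\log\frac1r)^{-\kappa}$ with $\kappa>1$. For $\kappa=1$ the result is false.
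\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\dom\subseteq\R^d$ be a domain and $\rho=\dist(\cdot,\partial\dom)$. The weights $w_\gamma=\rho^\gamma$ make room for solutions whose derivatives are singular at the boundary. The larger $\gamma$ is, the less one has to require of the boundary data and of the boundary itself. The usual harmonic analysis in $L^p(w_\gamma)$ stops at $\gamma=p-1$, where $w_\gamma$ leaves the class $A_p$. Lindemulder and Veraar \cite{LV} found that the Dirichlet Laplacian still has a bounded $H^\infty$-calculus for $p-1<\gamma<2p-1$. Their proof uses the explicit heat kernel of the half space, and they asked which higher order problems behave in the same way. Hummel and Lindemulder \cite[Section 1]{HL} posed the problem for the general vector-valued boundary value problems of Denk, Hieber and Pr\"uss \cite{DHP,DHPinh}.

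In this paper we solve that problem. Let $n=2m$ with $m\geq1$, let $X$ be a UMD space and consider
\[
\cA=\sum_{|\alpha|\leq n}a_\alpha(x)D^\alpha,\qquad \cB_j=\sum_{|\beta|\leq j}b_{j\beta}(x)D^\beta\quad(0\leq j\leq m^*<n),
\]
where $a_\alpha(x)\in\calL(X)$ and $b_{j\beta}(x)\in\calL(X,Y_j)$. All boundary conditions of order $j$ are collected in $\cB_j$. Thus the Banach spaces $Y_j$ may be zero, except for $Y_{m^*}$. A subscript $\cB$ on a Sobolev space indicates the conditions $\tr\cB_ju=0$ for all $j$.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, $k\in\N_0$ and
\begin{equation}\label{eq:range}
-1<\gamma<(n-m^*)p-1,
\end{equation}
and set $s=n-\frac{1+\gamma}{p}\in(m^*,n)$. Assume the following:
\begin{enumerate}[{\rm (a)}]
\item $\dom$ is a bounded $C^\sigma$-domain and $b_{j\beta}\in C^{\sigma-j}$, for some $\sigma>\max\{1,s\}$.
\item The $a_\alpha$ with $|\alpha|=n$ are uniformly continuous, and $\rho^i\nabla^ia_\alpha$ is bounded on $\dom$ for all $|\alpha|\leq n$ and $0\leq i\leq k$.
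\item $(\cA,\cB)$ is parameter-elliptic of angle $\phi\in(0,\pi)$ (see Section \ref{subs:bvp}).
\item Either $\dim X<\infty$, or the $a_\alpha$ with $|\alpha|=n$ have a modulus of continuity $\omega$ with
\begin{equation}\label{eq:modulus}
\int_0^{1/2}\frac{\omega(r)}{r\log(1/r)}\,dr<\infty .
\end{equation}
\end{enumerate}
Let $A$ be the realization of $\cA$ on $W^{k,p}(\dom,w_{\gamma+kp};X)$ with
\[
D(A)=W^{k+n,p}_{\cB}(\dom,w_{\gamma+kp};X).
\]
Then for all large $\lambda_0$ the operator $\lambda_0+A$ is invertible and has a bounded $H^\infty$-calculus of angle $\leq\phi$.
\end{theorem}

For the Dirichlet problem of order $2m$ the range is $-1<\gamma<(m+1)p-1$. As $\gamma$ increases to the upper bound, $s$ decreases to $m^*$. The clamped plate, for example, can therefore be treated on every $C^{1,\varepsilon}$-domain. The two main hypotheses are sharp:
\begin{itemize}
\item For \emph{every} problem as above, the resolvent is unbounded in $L^p(w_\gamma)$ when $\gamma\geq(n-m^*)p-1$ (Proposition \ref{prop:sharp}). So one can pass beyond $\gamma=p-1$ if and only if no boundary condition has order $n-1$.
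\item Condition \eqref{eq:modulus} holds for $\omega(r)=(\log\log\frac1r)^{-\kappa}$ with $\kappa>1$. The theorem fails for $\kappa=1$, and for $\kappa<1$ it fails even if $X$ is a Hilbert space (Example \ref{ex:loglog}).
\end{itemize}

For $\gamma=k=0$ and smooth problems, bounded imaginary powers go back to Seeley \cite{See}. Denk, Dore, Hieber, Pr\"uss and Venni \cite{DDHPV} obtained the $H^\infty$-calculus on $C^n$-domains for H\"older continuous leading coefficients. We know of no earlier result for general boundary conditions under a weaker assumption. Without boundary and for $\dim X<\infty$, uniform continuity suffices by Duong and Simonett \cite{DS}, and we use their theorem for that case.

Outside the $A_p$-range, Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV1,LLRV2} treated the Dirichlet and Neumann Laplacians on Sobolev spaces of all orders. For these two operators they found the relation $\sigma>s$ between the domain and the weight. They also cover $C^1$-domains in the Dirichlet case and smaller weights in the Neumann case, which we do not consider. Further special cases are the Laplacian on cones \cite{CLW}, the Stokes operator \cite{Hei} and a damped plate equation \cite{DRplate}.

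Our second result concerns inhomogeneous boundary data, and it does not need (d). For $q\in(1,\infty)$, $v\in A_q(\R)$ and $r>0$ put $E^i=W^{k+i,p}(\dom,w_{\gamma+kp};X)$ and
\begin{align*}
\M&=W^{1,q}(\R,v;E^0)\cap L^q(\R,v;E^n),\\
\B^r(Y)&=F^{r/n}_{q,p}(\R,v;L^p(\partial\dom;Y))\cap L^q(\R,v;B^r_{p,p}(\partial\dom;Y)).
\end{align*}

\begin{theorem}\label{thm:parabolic}
Assume \eqref{eq:range} and {\rm (a)--(c)} with $\phi<\pi/2$. For all large $\lambda_0$ the map
\[
u\mapsto\big(u'+(\lambda_0+\cA)u,\ (\tr\cB_ju)_j\big)
\]
is an isomorphism from $\M$ onto $L^q(\R,v;E^0)\times\prod_j\B^{s-j}(Y_j)$. If the data vanish for $t<0$, then so does $u$.
\end{theorem}

The datum of highest order may thus have arbitrarily small positive smoothness. For $k=0$, smoother domains and power weights in time, the case $\gamma<p-1$ is in \cite{Lin}, and the unweighted case is in \cite{DHPinh}. These papers also allow initial values and time-dependent coefficients, which we leave aside. Larger $\gamma$ were reached for the heat equation in \cite{LV,DRtrace}. For general problems, rough data have been treated in weighted Besov and Triebel--Lizorkin spaces \cite{HL} and in spaces of anisotropic structure \cite{DPRS}. As explained in \cite{HL}, what was missing in $L^p(w_\gamma)$ is the case of homogeneous boundary conditions.

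No explicit kernel is available in our setting, and we proceed as follows. We first prove resolvent estimates for all $\gamma$ in \eqref{eq:range}. Since this range is open, distant layers $\{\rho\eqsim2^{-\ell}\}$ hardly interact. In each layer the resolvent differs from a resolvent on $\R^d$ by an absolutely integrable error, and so the calculus becomes a question about the interior only. This step is in the spirit of Dore's theorem \cite{Dore} and of \cite[Proposition 5.3]{LV}. In the interior we use the following abstract result.

\begin{theorem}\label{thm:pert}
Let $A$ be an invertible sectorial operator on a Banach space $E$ with a bounded $H^\infty$-calculus of angle $<\phi$. Let $V\in\calL(D(A),E)$ satisfy
\begin{equation}\label{eq:pert}
\int_2^\infty\|V(\lambda+A)^{-1}\|\,\frac{d\lambda}{\lambda\log\lambda}<\infty .
\end{equation}
Then for all large $\lambda_0$ the operator $\lambda_0+A+V$ is invertible and has a bounded $H^\infty$-calculus of angle $<\phi$.
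\end{theorem}

The usual theorem on lower order perturbations \cite[Theorem 16.2.7]{HNVW3} assumes power decay, and its proof needs integrability against $d\lambda/\lambda$. Smallness alone is not enough, by an example of McIntosh and Yagi \cite{MY} based on triangular truncation. Closest to Theorem \ref{thm:pert} is the work of Kalton \cite{Kal}. He controls triangular truncation by placing $VA^{-1}$ in an operator ideal, which on a Hilbert space is the Matsaev ideal. Condition \eqref{eq:pert} involves no compactness, and this is what allows operator-valued coefficients.

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:pert} we prove Theorem \ref{thm:pert} and apply it on $\R^d$. Section \ref{sec:half} treats the half space. Theorem \ref{thm:main} is proved in Section \ref{sec:dom} and Theorem \ref{thm:parabolic} in Section \ref{sec:inh}.

\subsubsection*{Notation}
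We write $D=-\ii\partial$, $x=(x_1,x')\in\R^d_+=(0,\infty)\times\R^{d-1}$ and $R(z,A)=(z-A)^{-1}$. Further, $\Sigma_\phi=\{z\neq0:|\arg z|<\phi\}$ and $\Lambda=\overline{\Sigma_{\pi-\phi}}$. The layers are $L_\ell=\{2^{-\ell-1}<\rho\leq2^{-\ell}\}$, $\ell\in\Z$. For functions on $\dom$ or $\R^d_+$ we denote the norm of $L^p(w_\gamma)$ by $\|\cdot\|$, and for $\mu\geq1$ we put
\[
\|u\|_{l,\mu}=\sum_{|\alpha|\leq l}\mu^{l-|\alpha|}\|D^\alpha u\|.
\]
When a spectral parameter $\lambda$ is present, $\mu=(1+|\lambda|)^{1/n}$. Implicit constants never depend on $\lambda$ or $\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary value systems}\label{subs:bvp}
The coefficients are taken to be defined on $\R^d$, and $\#$ denotes principal parts. As in \cite{DHP}, we call $(\cA,\cB)$ \emph{parameter-elliptic of angle $\phi$} if the following conditions hold.
\begin{enumerate}
\item[(E)] $\lambda+\cA_\#(x,\xi)$ is invertible for $x\in\overline\dom$ and $0\neq(\xi,\lambda)\in\R^d\times\Lambda$.
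\item[(LS)] Let $x\in\partial\dom$ have inner normal $\nu$, and let $0\neq(\xi,\lambda)\in\nu^\perp\times\Lambda$. For all $h_j\in Y_j$ the problem
\[
(\lambda+\cA_\#(x,\xi+\nu D_y))u=0\ \text{ on }\R_+,\qquad \cB_{j\#}(x,\xi+\nu D_y)u(0)=h_j
\]
has exactly one solution which tends to zero at infinity with its derivatives.
\end{enumerate}
By compactness, (E) persists for a slightly smaller $\phi$. Taking $\xi=0$ and $\lambda=1$ in (LS) shows that
\begin{equation}\label{eq:normal}
\cB_{j\#}(x,\nu)\in\calL(X,Y_j)\ \text{has a bounded right inverse},
\end{equation}
namely $h_j\mapsto D_y^ju(0)$, the other data being zero.

\subsection{Functional calculus}
We use the terminology of \cite[Chapter 10]{HNVW2}. A sectorial operator $A$ has a bounded $H^\infty$-calculus of angle $\leq\phi$ if, for all $\phi<\nu<\phi'<\pi$, the operators
\[
\varphi(A)=\frac1{2\pi\ii}\int_{\partial\Sigma_\nu}\varphi(z)R(z,A)\,dz,\qquad\varphi\in H_0^\infty(\Sigma_{\phi'}),
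\]
satisfy $\|\varphi(A)\|\lesssim\|\varphi\|_\infty$. The same bound then holds for $\lambda_0+A$, uniformly in $\lambda_0\geq0$. Conversely, an invertible sectorial operator has a bounded calculus if one of its shifts has one \cite[Proposition 16.2.6]{HNVW3}. We need two further known results.

\begin{proposition}[{\cite[Section 5]{DHP}, \cite{DS}}]\label{prop:known}
Let $\cA$ have bounded measurable coefficients on $\R^d$. Suppose that the leading ones are continuous, constant outside a ball, and satisfy {\rm (E)} on $\R^d$. Let $A$ be the realization on $L^p(\R^d;X)$ with domain $W^{n,p}(\R^d;X)$. For large $\lambda_0$, the operator $\lambda_0+A$ is invertible and $R$-sectorial of angle $<\phi$. It has a bounded $H^\infty$-calculus of angle $<\phi$ if $\dim X<\infty$. If $\cA$ is homogeneous with constant coefficients, all of this holds for every UMD space $X$ and every $\lambda_0>0$.
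\end{proposition}

\begin{proposition}[{\cite[Theorem 3.2]{DDHPV}}]\label{prop:DDHPV}
Let $A$ be an invertible sectorial operator on a UMD space $E$ with a bounded $H^\infty$-calculus of angle $<\phi$, and let $\theta\in(0,1)$. Then $A+V$ has the same properties, provided $V$ has sufficiently small norm in both $\calL(D(A),E)$ and $\calL(D(A^{1+\theta}),D(A^\theta))$.
\end{proposition}

\subsection{Hardy's inequality and pointwise multipliers}
In this subsection the domain is $\R^d_+$ or a bounded $C^1$-domain.

\begin{lemma}\label{lem:Hardy}
Let $l\geq1$, $0\leq\theta\leq l$ and $\gamma-\theta p>-1$. Then $\|\rho^{-\theta}u\|\lesssim\mu^{\theta-l}\|u\|_{l,\mu}$.
\end{lemma}
\begin{proof}
By $l$ iterations with exponent $\theta/l$ it suffices to take $l=1$. Let $\chi=\min\{1,(2-\mu\rho)_+\}$. The estimate is clear for $(1-\chi)u$, which is supported in $\{\rho\geq1/\mu\}$. Hardy's inequality \cite[Lemma 3.2 and Corollary 3.4]{LV} gives
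\[
\|\rho^{-\theta}\chi u\|\lesssim\|\rho^{1-\theta}\chi u\|+\|\rho^{1-\theta}\nabla(\chi u)\|\lesssim\mu^{\theta-1}\|u\|_{1,\mu}.\qedhere
\]
\end{proof}

If $0<\frac{1+\gamma}p<l$, the lemma embeds $W^{l,p}(w_\gamma)$ in $W^{1,p}(w_{\gamma'})$ for some $\gamma'\in(-1,p-1)$, where the trace is defined. In particular $\tr\cB_ju$ makes sense for $u\in W^{n,p}(w_\gamma)$ under \eqref{eq:range}. We never use Hardy's inequality at its critical exponent, and so no values of $\gamma$ have to be excluded.

For $\tau\in\R\setminus\Z$ let $\cM^\tau$ be the class of smooth operator-valued functions $b$ on the domain with
\[
|D^\alpha b|\leq C_\alpha\big(1+\rho^{-(|\alpha|-\tau)_+}\big)\quad\text{for all }\alpha.
\]
For $\tau>0$ such functions are $C^\tau$ up to the boundary. Conversely, the Whitney extension from $\partial\dom$ of a $C^\tau$-function is in $\cM^\tau$ \cite[Chapter VI]{Ste}. Under (a) we may therefore assume from now on that $\sigma\in(1,n)\setminus\N$ and $b_{j\beta}\in\cM^{\sigma-j}$.

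\begin{lemma}\label{lem:mult}
Let $\gamma>-1$ and $b\in\cM^\tau$ with $\tau>\max\{0,l-\frac{1+\gamma}p\}$. There are $C,\delta>0$ such that $\|bu\|_{l,\mu}\leq(\|b\|_\infty+C\mu^{-\delta})\|u\|_{l,\mu}$.
\end{lemma}
\begin{proof}
Consider a term in the Leibniz formula in which $i\geq1$ derivatives fall on $b$. The number $\theta=(i-\tau)_+$ is smaller than both $i$ and $\frac{1+\gamma}p$. By Lemma \ref{lem:Hardy}, with $i$ in place of $l$, this term contributes at most $C\mu^{\theta-i}\|u\|_{l,\mu}$.
\end{proof}

\subsection{Flattening the boundary}
As in \cite{LLRV2}, we use the regularized pullback of Dahlberg, Kenig and Stein.

\begin{lemma}\label{lem:flat}
Assume {\rm (a)} and {\rm (b)}, and let $0\in\partial\dom$ have inner normal $e_1$. There is a $C^\sigma$-diffeomorphism $\Psi$ between neighborhoods of $0$ in $\overline{\R^d_+}$ and in $\overline\dom$, with $\Psi(0)=0$, $\nabla\Psi(0)=I$ and $\rho(\Psi(y))\eqsim y_1$, such that the following holds for functions supported near $0$.
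\begin{enumerate}[$(1)$]
\item $\|u\circ\Psi\|_{l,\mu}\eqsim\|u\|_{l,\mu}$ for all $l$ and all $\gamma>-1$ with $l-\frac{1+\gamma}p<\sigma$.
\item The transformed operator $\cA^\Psi$ has continuous leading coefficients, and $\|(\cA^\Psi-\cA_\#^\Psi)u\|\lesssim\mu^{-\delta}\|u\|_{n,\mu}$ for some $\delta>0$.
\item The coefficients of $\cB_j^\Psi$ belong to $\cM^{\sigma-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $0$ we have $\dom=\{x_1>h(x')\}$, where $h\in C^\sigma_c$, $h(0)=0$, $\nabla h(0)=0$ and $\|\nabla h\|_\infty$ is small. With a mollifier $\vartheta$ put
\[
\Psi(y)=\Big(y_1+\int_{\R^{d-1}}h(y'-y_1z)\vartheta(z)\,dz,\ y'\Big).
\]
Let the first $\lfloor\sigma\rfloor$ derivatives fall on $h$. Each further one produces a factor $y_1^{-1}$ and a kernel of mean zero. Hence $\nabla\Psi\in\cM^{\sigma-1}$, and by the chain rule the same holds for $\Psi^{-1}$. By induction on $|\alpha|$, either change of variables turns $D^\alpha$, $\alpha\neq0$, into
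\[
\sum_{1\leq|\beta|\leq|\alpha|}c_{\alpha\beta}D^\beta,\qquad c_{\alpha\beta}\in\cM^{\sigma-1-|\alpha|+|\beta|}.
\]
Let $|\beta|<|\alpha|\leq l$ and $\theta=(|\alpha|-|\beta|+1-\sigma)_+$. Then $\theta<|\alpha|-|\beta|$ since $\sigma>1$, and $\theta\leq(l-\sigma)_+<\frac{1+\gamma}p$ since $|\beta|\geq1$. Lemma \ref{lem:Hardy} gives $\mu^{l-|\alpha|}\|c_{\alpha\beta}D^\beta u\|\lesssim\mu^{-\delta}\|u\|_{l,\mu}$. This proves (1) and (2). The same formula shows that composition with $\Psi$ preserves the algebra $\cM^{\sigma-j}$. This algebra contains $c_{\alpha\beta}$ for $|\alpha|\leq j$, and (3) follows.
\end{proof}

\section{Perturbation of the $H^\infty$-calculus}\label{sec:pert}

Throughout this section $N_i=2^{2^i}$ and $R_i=2^{N_i}$ for $i\geq0$, and $R_{-1}=0$. For $i\geq1$ the interval $[R_{i-1},R_i]$ has measure $2^{i-1}\log2$ with respect to $d\lambda/(\lambda\log\lambda)$.

\subsection{The abstract result}

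\begin{proof}[Proof of Theorem \ref{thm:pert}]
Fix $\nu<\phi$ larger than the angle of the calculus of $A$.

\medskip
{\em Step 1: Reductions.} For $0\leq\lambda\leq\lambda'$ we have $\|V(\lambda'+A)^{-1}\|\lesssim\|V(\lambda+A)^{-1}\|$, because $(\lambda+A)(\lambda'+A)^{-1}$ is uniformly bounded. So \eqref{eq:pert} gives
\[
\delta:=\sum_{i\geq0}2^i\delta_i<\infty,\qquad\delta_i:=\|V(R_{i-1}+A)^{-1}\|.
\]
We replace $A$ by $\lambda_0+A$. The bounds for the calculus are uniform in $\lambda_0$, and by dominated convergence $\delta$ becomes as small as we wish. Write
\[
B=VA^{-1}=\sum_{i\geq0}B_i,\qquad B_i=V(R_{i-1}+A)^{-1}(R_i-R_{i-1})(R_i+A)^{-1}.
\]
For $z\notin\Sigma_\nu$ let $M(z)=AR(z,A)$ and $Q(z)=z^{1/2}A^{1/2}R(z,A)$. These operators are uniformly bounded, and
\begin{equation}\label{eq:Bi}
\|B_i\|\lesssim\delta_i,\qquad\|B_iM(z)\|+\|B_iQ(z)\|\lesssim\delta_i(R_i/|z|)^{1/2}\quad(|z|\geq R_i).
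\end{equation}
Since $\|B\|$ is small, $A+V$ is invertible and sectorial, with
\[
F(z):=zR(z,A+V)=(I+M(z))(I-BM(z))^{-1}.
\]
We differentiate, and use $zM'=-Q^2$ and $(I-BM)^{-1}B=B(I-MB)^{-1}$. This gives
\begin{equation}\label{eq:factor}
zF'(z)=-(I+B)\,T(z)S(z),\qquad S=Q(I-BM)^{-1},\quad T=(I-MB)^{-1}Q.
\end{equation}

\medskip
{\em Step 2: Triangular truncation.} Fix $z_0\notin\Sigma_\nu$ with $1\leq|z_0|\leq2$. For $t\in\N_0$ write $M_t=M(2^tz_0)$, and likewise $Q_t$, $S_t$, $T_t$. By the calculus of $A$,
\begin{equation}\label{eq:uncond}
\Big\|\sum_{t\geq1}c_tQ_t\Big\|+\Big\|\sum_{t\geq1}c_t(M_t-M_{t-1})\Big\|\lesssim\sup_t|c_t|
\end{equation}
for finite scalar sequences. Let $\varepsilon_t$ be independent and uniformly distributed on the unit circle. For operators $U_t$ put
\[
[U_t]_N=\sup_{\|f\|\leq1}\Big(\E\Big\|\sum_{t=1}^N\varepsilon_tU_tf\Big\|^2\Big)^{1/2},
\]
which is nondecreasing in $N$. We claim that
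\begin{equation}\label{eq:triangle}
[U_tM_t]_N\lesssim\log(1+N)\,[U_t]_N.
\end{equation}
This is a form of the classical bound for the triangular projection (cf.\ \cite{KP}). Let $K(\theta)=\sum_{r=0}^Ne^{-2\pi\ii r\theta}$, so that $\|K\|_{L^1(0,1)}\lesssim\log(1+N)$. For $1\leq t\leq N$,
\[
M_tf=M_0f+\int_0^1K(\theta)e^{2\pi\ii t\theta}f_\theta\,d\theta,\qquad f_\theta=\sum_{r=1}^Ne^{-2\pi\ii r\theta}(M_r-M_{r-1})f.
\]
By \eqref{eq:uncond} we have $\|f_\theta\|\lesssim\|f\|$, and $(e^{2\pi\ii t\theta}\varepsilon_t)_t$ has the same law as $(\varepsilon_t)_t$. This proves \eqref{eq:triangle}. The same argument applies to the adjoints $M_t^*$.

\medskip
{\em Step 3: Square functions.} We have $S_t=Q_t+\sum_iS_tB_iM_t$. For each $i$ we estimate the indices $t\leq N_i$ by \eqref{eq:triangle}. For $t>N_i$ we use $\|S_tB_iM_t\|\lesssim\delta_i2^{(N_i-t)/2}$, which follows from \eqref{eq:Bi}. Thus
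\[
[S_t]_N\leq C+C\sum_i\delta_i\big(\log(1+N_i)[S_t]_N+1\big)\leq C'+C'\delta\,[S_t]_N.
\]
For small $\delta$ this bounds $[S_t]_N$ uniformly in $N$ and $z_0$.

Next, $T_t=Q_t+M_tBT_t$. Together with \eqref{eq:Bi} this gives $\|B_iT_t\|\lesssim\delta_i2^{(N_i-t)/2}$ for $t>N_i$. So the same argument applies to $T_t^*=Q_t^*+\sum_iT_t^*B_i^*M_t^*$ and bounds $[T_t^*]_N$. For $f\in E$, $g\in E^*$ and suitable unimodular $c_t$ we obtain
\[
\sum_{t=1}^N|\lb T_tS_tf,g\rb|=\E\Big\lb\sum_{t=1}^Nc_t\varepsilon_tS_tf,\sum_{t=1}^N\overline{\varepsilon_t}T_t^*g\Big\rb\lesssim\|f\|\|g\|.
\]

\medskip
{\em Step 4: Conclusion.} Let $h(z)=\lb F(z)f,g\rb$. We integrate over $|z_0|\in[1,2]$, and use \eqref{eq:factor} and the boundedness of $F'(z)$ for $|z|\leq2$. This gives
\begin{equation}\label{eq:weak}
\int_0^\infty|h'(re^{\ii\theta})|\,dr\lesssim\|f\|\|g\|,\qquad\nu\leq|\theta|\leq\pi.
\end{equation}
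Weak estimates of this kind imply a bounded calculus (cf.\ \cite{CDMY}). Indeed, let $\varphi\in H_0^\infty(\Sigma_{\nu'})$ with $\nu'>\nu$, and let $\Phi(r)=\int_{-\nu}^\nu\varphi(re^{\ii\theta})\,d\theta$. Then $\ii r\Phi'(r)=\varphi(re^{\ii\nu})-\varphi(re^{-\ii\nu})$, and hence
\[
2\pi\ii\lb\varphi(A+V)f,g\rb=\int_{\partial\Sigma_\nu}\varphi(z)\big(h(z)-h(-|z|)\big)\frac{dz}z-\ii\int_0^\infty\Phi'(r)h(-r)\,dr.
\]
In the first term we write the difference as an integral of $h'$ along a circular arc. In the second we integrate by parts. By \eqref{eq:weak} both are $\lesssim\|\varphi\|_\infty\|f\|\|g\|$.
\end{proof}

\subsection{Elliptic operators on $\R^d$}

\begin{proposition}\label{prop:interior}
Assume {\rm (b)} and {\rm (E)}, and let $x_0\in\overline\dom$. There is an operator $\wt\cA$ on $\R^d$ which agrees with $\cA$ in $\dom$ near $x_0$ and has the following property. If $\wt A$ is its realization on $L^p(\R^d;X)$ with domain $W^{n,p}(\R^d;X)$, then for large $\lambda_0$ the operator $\lambda_0+\wt A$ is invertible and $R$-sectorial of angle $<\phi$. Under {\rm (d)} it has a bounded $H^\infty$-calculus of angle $<\phi$.
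\end{proposition}
\begin{proof}
Set the lower order coefficients equal to zero outside $\dom$. Let $\cA_0=\cA_\#(x_0,D)$ and $\wt\cA=\cA_0+\zeta(\cA-\cA_0)$, where $\zeta$ is a cutoff with small support which equals $1$ near $x_0$. By Proposition \ref{prop:known} only the calculus under \eqref{eq:modulus} remains to be proved.

The principal part of $\wt\cA$ is $\cA_0+b\nabla^n$, where $\|b\|_\infty$ is as small as we wish. The modulus $\omega_b$ of $b$ satisfies \eqref{eq:modulus}, so that $\sum_i2^i\omega_b(1/R_i)<\infty$. Let $P_i$ be mollification at scale $1/R_i$. For a large $i_0$ put $b_{i_0}=P_{i_0}b$ and $b_i=P_ib-P_{i-1}b$ for $i>i_0$. The numbers $e_i=\|b_i\|_\infty+R_i^{-1}\|\nabla b_i\|_\infty$ satisfy $e_{i_0}\lesssim\|b\|_\infty$ and $e_i\lesssim\omega_b(1/R_{i-1})$ for $i>i_0$. Hence $\sum_ie_i$ is small and $\sum_i2^ie_i<\infty$. We split
\[
b\nabla^n=V_1+V_2,\qquad V_1=\sum_{i\geq i_0}b_i(I-P_i)\nabla^n,\qquad V_2=\sum_{i\geq i_0}b_iP_i\nabla^n.
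\]

Since $\|(I-P_i)g\|_p\lesssim R_i^{-1}\|\nabla g\|_p$, the operator $V_1$ has norm $\lesssim\sum_ie_i$ from $W^{n,p}$ to $L^p$ and from $W^{n+1,p}$ to $W^{1,p}$. The operator $A_0=1+\cA_0$ has a bounded calculus. By complex interpolation $D(A_0^{1/n})=W^{1,p}$, and thus $D(A_0^{1+1/n})=W^{n+1,p}$. By Proposition \ref{prop:DDHPV}, $A_1=A_0+V_1$ is invertible and has a bounded calculus of angle $<\phi$. Moreover,
\[
\|V_2(\lambda+A_1)^{-1}\|\lesssim\sum_ie_i\min\{1,R_i^n/\lambda\}.
\]
So the integral in \eqref{eq:pert} is $\lesssim\sum_i2^ie_i$. The lower order terms contribute $O(\lambda^{-1/n})$ to the norm in \eqref{eq:pert}. Now Theorem \ref{thm:pert} applies.
\end{proof}

We next show that the exponent $1$ of $\log\log$ is critical. The idea is to encode the example of \cite{MY} in the frequencies of a coefficient.

\begin{example}\label{ex:loglog}
Let $p\in(1,\infty)$. There are a UMD space $X$ and a function $a:\R\to\calL(X)$ with modulus $O(1/\log\log\frac1r)$ such that the Dirichlet problem for $aD^2$ on $(0,\pi)$ is parameter-elliptic of every angle, but no shift of its realization $A$ on $L^p(0,\pi;X)$ has a bounded $H^\infty$-calculus. For the modulus $O((\log\log\frac1r)^{-\kappa})$ with $0<\kappa<1$ one can take $X=\ell^2$.
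\end{example}
\begin{proof}
Let $c_N(x)$ be the $N\times N$ matrix with zero diagonal and entries $e^{\ii(2^j-2^l)x}/(l-j)$ in row $j$ and column $l$. It is a diagonal unitary conjugate of the Hilbert matrix $(1/(l-j))$. So on Euclidean $\C^N$ we have $\|c_N(x)\|\leq\pi$ and $\|c_N'(x)\|\lesssim2^N$. Let $X_1$ and $X_2$ be the $\ell^2$-sum and the $\ell^4$-sum of the spaces $\C^{N_i}$, $i\geq1$. On $X=X_1\oplus X_2$ put
\[
a=\begin{pmatrix}I&c\\0&I\end{pmatrix},\qquad c=\bigoplus_i2^{-i}c_{N_i}.
\]
The modulus of $a$ is $\lesssim\sum_i2^{-i}\min\{1,R_ir\}\lesssim1/\log\log\frac1r$, as one sees by splitting the sum at $R_i=r^{-1/2}$. Conditions (E) and (LS) follow from the triangular form. If $L$ denotes $D^2$ with Dirichlet conditions, then $A$ is invertible and sectorial, and the upper right entry of $R(z,A)$ is $R(z,L)cLR(z,L)$.

Suppose that $A$ has a bounded calculus. Let $\varphi(z)=z^{\ii\pi/\log4}$, so that $\varphi(4^l)=(-1)^l$. With $u_l$ the unit vectors of $\C^N$, put
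\[
f_N=N^{-1/2}\sum_{l\text{ even}}\sin(2^lx)u_l,\qquad g_N=N^{-1/2}\sum_{j\text{ odd}}\sin(2^jx)u_j.
\]
Let $f=\bigoplus_{i\leq J}f_{N_i}$, with values in $X_2$, and $g=\bigoplus_{i\leq J}g_{N_i}$, with values in $X_1^*$. Then $\|f\|_p\|g\|_{p'}\lesssim J^{1/4}J^{1/2}$. For $j\neq l$ we have $\int_0^\pi e^{\ii(2^j-2^l)x}\sin(2^lx)\sin(2^jx)\,dx=\pi/4$. So Cauchy's formula gives
\[
\lb\varphi(A)f,g\rb=\sum_{i\leq J}\frac{2^{-i}\pi}{4N_i}\sum_{\substack{j,l\leq N_i\\ j\text{ odd},\ l\text{ even}}}\frac{4^l\,(\varphi(4^l)-\varphi(4^j))}{(4^l-4^j)(l-j)}.
\]
All terms are positive, and those with $j<l$ are at least $2/(l-j)$. The inner sum is therefore $\gtrsim N_i\log N_i\eqsim N_i2^i$. We obtain $J\lesssim J^{3/4}$, a contradiction.

For the last assertion take $X_2=X_1$ and replace $2^{-i}$ by $2^{-\kappa i}$. Testing on the $i$th block alone gives $\|\varphi(A)\|\gtrsim2^{(1-\kappa)i}$ for all $i$.
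\end{proof}

\begin{problem}
Does the modulus $O(1/\log\log\frac1r)$ suffice in Theorem \ref{thm:main} when $X$ is a Hilbert space?
\end{problem}

\section{The model problem on $\R^d_+$}\label{sec:half}

In order to perturb the boundary operators later, we consider the problem
\begin{equation}\label{eq:P}
(\lambda+\cA)u=f,\qquad\tr\cB_ju=\tr G_j\quad(0\leq j\leq m^*),
\end{equation}
with $f\in L^p(w_\gamma;X)$ and $G_j\in W^{n-j,p}(w_\gamma;Y_j)$. We call it \emph{uniformly well-posed} on a set of parameters $\lambda$ if it always has a unique solution $u\in W^{n,p}(w_\gamma;X)$, and
\begin{equation}\label{eq:wp}
\|u\|_{n,\mu}\lesssim\|(f,G)\|_\mu:=\|f\|+\sum_j\|G_j\|_{n-j,\mu}.
\end{equation}

\begin{proposition}\label{prop:half}
Let $\cA$ and $\cB_j$ be homogeneous with constant coefficients, and parameter-elliptic of angle $\phi$ on $\R^d_+$. If \eqref{eq:range} holds, then \eqref{eq:P} is uniformly well-posed for $\lambda\in\Lambda$ with $|\lambda|\geq1$.
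\end{proposition}
\begin{proof}
Let $\wh u(x_1,\xi')$ be the Fourier transform in $x'$. Call $u$ \emph{regular} if $\wh u$ is smooth in $\xi'$, vanishes for $\xi'$ outside a compact set, and decays exponentially in $x_1$. The decay is also required of all $\xi'$-derivatives, and of the $x_1$-derivatives which occur in the norm at hand. Regular functions are dense in $W^{l,p}(\R^d_+,w_\gamma)$, by \cite[Lemmas 3.6 and 3.7]{LV} and mollification in $x'$. By (LS), problem \eqref{eq:P} has at most one regular solution.

It suffices to construct, for regular data, a regular solution which satisfies \eqref{eq:wp}. Indeed, existence then follows by density. The resulting solution operator depends on $G$ only through its traces, and it maps $((\lambda+\cA)u,\cB u)$ to $u$ for regular $u$, hence for all $u$. This gives uniqueness.

\medskip
{\em Step 1: The interior equation.} We use a reflection with vanishing moments. Choose $c_1,\dots,c_n$ with $1+\sum_ic_i(-i)^r=0$ for $r=0,\dots,n-1$. Extend $f$ to $x_1<0$ by
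\[
\mathcal Ef(x)=\sum_{i=1}^n\frac{c_i}{i}f(-x_1/i,x'),
\]
and let $u_0=(\lambda+\cA)^{-1}\mathcal Ef$ on $\R^d$. For $|\alpha|\leq n$, the operator $T=\mu^{n-|\alpha|}D^\alpha(\lambda+\cA)^{-1}$ is uniformly bounded on $L^p(\R^d;X)$ by Proposition \ref{prop:known}. By (E) its symbol satisfies Mihlin's estimates of all orders, uniformly in $\lambda$. So its kernel satisfies $|\nabla^rK(x)|\lesssim|x|^{-d-r}$. On $\R^d_+$ the operator $T\mathcal E$ has the kernel
\[
K(x-y)+\sum_{i=1}^nc_iK(x_1+iy_1,x'-y').
\]
This is $O((y_1+|x'-y'|)^{-d})$ for $y_1\geq2x_1$. By Taylor's formula it is $O(y_1^n(x_1+|x'-y'|)^{-d-n})$ for $y_1\leq x_1/2$. The integrals of these bounds over $x'$ are $O(y_1^{-1})$ and $O(y_1^nx_1^{-n-1})$. The inequalities of Young and H\"older now give
\[
\|\one_{L_\ell}T\mathcal E\one_{L_i}\|_{\calL(L^p(w_\gamma))}\lesssim
\begin{cases}2^{-(\ell-i)(1+\gamma)/p},&i\leq\ell-2,\\ 2^{-(i-\ell)(s+1)},&i\geq\ell+2.\end{cases}
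\]
For $|i-\ell|\leq1$ we use the unweighted bound. Summing, we get $\|u_0\|_{n,\mu}\lesssim\|f\|$. After subtracting $u_0$ we may assume that $f=0$.

\medskip
{\em Step 2: The boundary conditions.} Let $P_j(x_1,\xi',\lambda)h_j$ be the solution in (LS) with the single datum $h_j$, and let $\varrho=(\mu^2+|\xi'|^2)^{1/2}$. Then
\begin{equation}\label{eq:Pj}
|\partial_1^rD_{\xi'}^\beta P_j(x_1,\xi',\lambda)|\lesssim\varrho^{r-j-|\beta|}e^{-c\varrho x_1}.
\end{equation}
To see this, write the equation as a first order system on $X^n$, as in \cite[Section 6]{DHP}. By (E) its generator has no spectrum on the imaginary axis. The Riesz projection onto the stable subspace depends smoothly on $(\xi',\lambda)$, and by (LS) so does the inverse of the boundary map on that subspace. Now \eqref{eq:Pj} follows from homogeneity and compactness.

The solution is $u=\sum_ju_j$ with $\wh u_j=P_j\wh G_j(0,\xi')$. Fix $j$ and let $l=n-j$. We use Volevich's trick, with $l$ integrations by parts instead of one:
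\[
\wh G_j(0,\xi')=\frac{(-1)^l}{(l-1)!}\int_0^\infty y^{l-1}\partial_y^l\big(e^{-\varrho y}\wh G_j(y,\xi')\big)\,dy.
\]
Apply the Leibniz formula and expand each power as $\varrho^r=\varrho^{-r}(\mu^2+|\xi'|^2)^r$. For $|\alpha|\leq n$ we find that $\mu^{n-|\alpha|}D^\alpha u_j(x_1,\cdot)$ is a finite sum of terms
\[
\int_0^\infty y^{l-1}\,K_{x_1,y}*H(y,\cdot)\,dy,\qquad H=\mu^{l-|\beta|}D^\beta G_j,\quad|\beta|\leq l.
\]
With $h=x_1+y$, the symbols satisfy $|\nabla_{\xi'}^r\wh K_{x_1,y}|\lesssim\varrho^{l-r}e^{-c\varrho h}$ for a smaller $c$. Integrating this bound for $r=0$ gives $|K_{x_1,y}|\lesssim h^{1-l-d}$. Since $h^{l-1}\nabla_{\xi'}\wh K_{x_1,y}$ satisfies Mihlin's estimates of all orders, we also have $|K_{x_1,y}(z')|\lesssim h^{1-l}|z'|^{-d}$. Hence $\|K_{x_1,y}\|_{L^1}\lesssim(x_1+y)^{-l}$. We substitute $y=tx_1$ and use Minkowski's inequality. Each term then has norm at most
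\[
C\|H\|\int_0^\infty\frac{t^{l-1}}{(1+t)^l}\,t^{-\frac{1+\gamma}p}\,dt.
\]
The integral is finite precisely when $0<\frac{1+\gamma}p<n-j$, and this holds by \eqref{eq:range}.
\end{proof}

\section{The realization on bounded domains}\label{sec:dom}

In this section we assume \eqref{eq:range} and (a)--(c). We prove the following result, which contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:dom}
For large $\lambda_0$ the operator $\lambda_0+A$ on $E^0$ with domain $E^n_\cB$ is invertible and $R$-sectorial of angle $\leq\phi$. Under {\rm (d)} it has a bounded $H^\infty$-calculus of angle $\leq\phi$.
\end{theorem}

\subsection{Resolvent estimates}

\begin{proposition}\label{prop:res}
Problem \eqref{eq:P} on $\dom$ is uniformly well-posed for $\lambda\in\Lambda$ with $|\lambda|$ large.
\end{proposition}
\begin{proof}
{\em Step 1: Local problems.} Near a boundary point we apply Lemma \ref{lem:flat}. Let $(\cA^0,\cB^0)$ be the principal parts frozen at $0$. They satisfy Proposition \ref{prop:half}; let $\mathcal S$ be their solution operator. With a cutoff $\zeta$ equal to $1$ near $0$, put
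\[
Wu=\big(\zeta(\cA^\Psi-\cA^0)u,\ (\zeta(\cB_j^\Psi-\cB_j^0)u)_j\big).
\]
We use Lemma \ref{lem:flat}, and Lemma \ref{lem:mult} with $l=n-j$ and $\tau=\sigma-j>s-j$. They give
\[
\|Wu\|_\mu\leq(\epsilon+C_\zeta\mu^{-\delta})\|u\|_{n,\mu},
\]
where $\epsilon\to0$ as the support of $\zeta$ shrinks. So $\mathcal SW$ has norm $\leq\frac12$ for a suitable $\zeta$ and large $\mu$. The problem for $(\cA^0,\cB^0)+W$ is equivalent to $u+\mathcal SWu=\mathcal S(f,G)$, and is therefore uniformly well-posed. Near $0$ it is the transform of \eqref{eq:P}. Near an interior point the weight plays no role, and we use the operator of Proposition \ref{prop:interior}.

\medskip
{\em Step 2: Patching.} Choose finitely many $\eta_i\in C_c^\infty(\R^d)$, supported in such neighborhoods, with $\sum_i\eta_i^2=1$ on $\overline\dom$. The commutators $C_iu=([\cA,\eta_i]u,([\cB_j,\eta_i]u)_j)$ lose one order. By Lemma \ref{lem:mult} they satisfy $\|C_iu\|_\mu\lesssim\mu^{-1}\|u\|_{n,\mu}$.

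If $u$ solves \eqref{eq:P}, then $\eta_iu$ solves the $i$th local problem with data $\eta_i(f,G)+C_iu$. Summing the local estimates and absorbing the commutators gives \eqref{eq:wp}, and thus uniqueness. Conversely, let $u_i$ solve the $i$th local problem with data $\eta_i(f,G)$. Then $\sum_i\eta_iu_i$ solves \eqref{eq:P} with data $(f,G)+\sum_iC_iu_i$. The last sum has norm $O(\mu^{-1})\|(f,G)\|_\mu$, so a Neumann series gives existence.
\end{proof}

\subsection{Decomposition into layers: the proof of Theorem \ref{thm:dom}}
Choose $\epsilon\in(0,1)$ so small that \eqref{eq:range} and (a) also hold for $\gamma\pm2\epsilon p$. Cover $\overline\dom$ by finitely many of the neighborhoods in Proposition \ref{prop:interior}. We absorb a large $\lambda_0$ into $\cA$ and into the corresponding operators $\wt\cA$. For $z\notin\Sigma_\phi$ and $\mu=(1+|z|)^{1/n}$, Proposition \ref{prop:res} then gives a resolvent $R(z)$ with
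\begin{equation}\label{eq:Agmon}
\|R(z)f\|_{n,\mu}\lesssim\|f\|
\end{equation}
for the three exponents $\gamma$ and $\gamma\pm\epsilon p$. The three spaces are nested, so by uniqueness these resolvents are consistent.

Since $\dom$ is bounded, $2^\ell\gtrsim1$ for the nonempty layers. Put
\[
|u|_{l,\ell}=\sum_{|\alpha|\leq l}2^{-\ell|\alpha|}\|\one_{L_\ell}D^\alpha u\|,\qquad F_\ell=F_\ell(f)=\sum_i2^{-\epsilon|i-\ell|}|f|_{k,i}.
\]
By Lemma \ref{lem:Hardy} and Young's inequality,
\begin{equation}\label{eq:layers}
\|f\|_{E^0}^p\eqsim\sum_\ell|f|_{k,\ell}^p\eqsim\sum_\ell F_\ell^p.
\end{equation}
In particular $C_c^\infty(\dom;X)$ is dense in $E^0$. Let $\chi_\ell\in C_c^\infty(\dom)$ be equal to $1$ near $\overline{L_\ell}$, supported in $L_{\ell-1}\cup L_\ell\cup L_{\ell+1}$, and such that $|\nabla^i\chi_\ell|\lesssim2^{\ell i}$. For a fixed smooth $\eta$ and $|\alpha|=l\leq k$ consider
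\[
Z_\ell=2^{-\ell l}\eta\chi_\ell D^\alpha.
\]
By (b) and the Leibniz formula,
\begin{equation}\label{eq:comm}
\|[\cA,Z_\ell]u\|\lesssim2^{\ell n}\sum_{|i-\ell|\leq1}|u|_{l+n-1,i}.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $f\in E^0$, $z\notin\Sigma_\phi$, $u=R(z)f$ and $\tau=\mu2^{-\ell}$. Then $u\in E^n_\cB$, and for $0\leq l\leq k$,
\begin{equation}\label{eq:layer}
\sum_{r=0}^n\mu^{n-r}2^{\ell r}|u|_{l+r,\ell}\lesssim\max\{1,\tau^{\epsilon-n}\}F_\ell.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:Agmon} to $\one_{L_i}f$ with the exponents $\gamma\pm\epsilon p$, and restrict the solution to $L_\ell$. Returning to the exponent $\gamma$ produces the factors $2^{\pm\epsilon(\ell-i)}$, and we keep the smaller one. We do the same with the estimate $\|\rho^{-\epsilon}R(z)f\|\lesssim\mu^{\epsilon-n}\|f\|$, which follows from \eqref{eq:Agmon} and Lemma \ref{lem:Hardy}. Summing over $i$ gives
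\[
\sum_{r=0}^n\mu^{n-r}\|\one_{L_\ell}\nabla^ru\|\lesssim F_\ell,\qquad\mu^n\|\one_{L_\ell}u\|\lesssim\tau^\epsilon F_\ell.
\]
These two estimates imply \eqref{eq:layer} for $l=0$.

Suppose that \eqref{eq:layer} holds for $l-1$. Take $\eta=1$ and $|\alpha|=l$. Then
\begin{equation}\label{eq:Zu}
(z-\cA)Z_\ell u=Z_\ell f-[\cA,Z_\ell]u.
\end{equation}
By \eqref{eq:comm} and the induction hypothesis, the right-hand side has norm $\lesssim\max\{1,\tau^{\epsilon-n}\}F_\ell$. The function $Z_\ell u$ has compact support in $\dom$, so it satisfies the boundary conditions. Thus \eqref{eq:Agmon} gives the same bound for $\|Z_\ell u\|_{n,\mu}$. To see that $Z_\ell u\in W^{n,p}$, one first replaces one derivative by a difference quotient and uses that $X$ is reflexive. This proves \eqref{eq:layer} for $l$.

It remains to show that $u\in E^n$; here $z$ is fixed. Let $Q$ be a ball of radius $r\eqsim\dist(Q,\partial\dom)$. Let $P$ be the polynomial of degree $<n$ with $\int_QD^\beta(u-P)=0$ for $|\beta|<n$. By Poincar\'e's inequality, $r^{i-n}\|\nabla^i(u-P)\|_{L^p(Q)}\lesssim\|\nabla^nu\|_{L^p(Q)}$ for $i\leq n$. By (b), $r^i\|\nabla^i(z-\cA)P\|_{L^p(Q)}\lesssim_z\|u\|_{W^{n,p}(Q)}$ for $i\leq k$. The same induction, applied to $u-P$ with cutoffs in $Q$, gives
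\[
r^l\|\nabla^{l+n}u\|_{L^p(\frac12Q)}\lesssim_z\sum_{i\leq l}r^i\|\nabla^if\|_{L^p(Q)}+\|u\|_{W^{n,p}(Q)},\qquad l\leq k.
\]
Summing over a Whitney covering shows that $\rho^l\nabla^{l+n}u\in L^p(w_\gamma)$ for $l\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
By Lemma \ref{lem:Hardy} and (b), we have $E^n\subseteq W^{n,p}(w_\gamma)$ and $\cA E^n\subseteq E^0$. Use \eqref{eq:layer} with $r=0$ for $\tau\geq1$ and with $r=n$ for $\tau\leq1$. This gives
\begin{equation}\label{eq:low}
|R(z)f|_{k,\ell}\lesssim\mu^{-n}\min\{1,\tau^\epsilon\}F_\ell.
\end{equation}
By \eqref{eq:layers} and Lemma \ref{lem:layer}, the operator $A$ on $E^0$ with domain $E^n_\cB$ is therefore invertible and sectorial, with resolvent $R(z)$.

\medskip
{\em Step 1: Comparison with $\R^d$.} Let $\eta$ belong to a partition of unity subordinate to our finite cover, and let $\wt A$ be the corresponding operator. For $\tau>1$ we solve \eqref{eq:Zu} on $\R^d$:
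\[
Z_\ell R(z)f=R(z,\wt A)Z_\ell f-R(z,\wt A)[\cA,Z_\ell]R(z)f.
\]
By \eqref{eq:comm} and \eqref{eq:layer} with $r=n-1$, we have $\|[\cA,Z_\ell]R(z)f\|\lesssim\tau^{-1}F_\ell$. The weight is comparable to a constant on the support of $\chi_\ell$, so the unweighted bounds for $\wt A$ apply there. For $\tau\leq1$ we use \eqref{eq:low}. Altogether, on $L_\ell$,
\begin{equation}\label{eq:compare}
\begin{aligned}
Z_\ell R(z)f&=\one_{\{\tau>1\}}R(z,\wt A)Z_\ell f+e_\ell(z)f,\\
\|\one_{L_\ell}e_\ell(z)f\|&\lesssim\mu^{-n}\min\{\tau,\tau^{-1}\}^\epsilon F_\ell(f).
\end{aligned}
\end{equation}
Note that $|u|_{k,\ell}$ is at most the sum of $\|\one_{L_\ell}Z_\ell u\|$ over the finitely many $\eta$ and $\alpha$.

\medskip
{\em Step 2: The calculus.} Assume (d). Let $\varphi\in H_0^\infty(\Sigma_{\phi'})$ with $\phi'>\phi$ and $\|\varphi\|_\infty\leq1$. We multiply \eqref{eq:compare} by $\varphi(z)$ and integrate over $\Gamma=\partial\Sigma_\phi$. The error term is absolutely integrable and contributes $O(F_\ell)$. The main term is a truncated integral
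\[
\int_{\Gamma\cap\{|z|>r\}}\varphi(z)R(z,\wt A)\,dz
\]
applied to $Z_\ell f$. With $\varphi_r(z)=\varphi(z)z/(r+z)$, this integral differs from $2\pi\ii\,\varphi_r(\wt A)$ by an operator of norm $\lesssim\int_0^\infty\min\{t/r,r/t\}\frac{dt}t$. So it is bounded uniformly in $r$. We conclude that $|\varphi(A)f|_{k,\ell}\lesssim F_\ell$, and \eqref{eq:layers} gives $\|\varphi(A)f\|_{E^0}\lesssim\|f\|_{E^0}$.

\medskip
{\em Step 3: $R$-sectoriality.} Now (d) is not assumed. By \cite[Lemma 3.4]{KW} it suffices to show that $\{z_tR(z_t):t\in\Z\}$ is $R$-bounded, uniformly in $z_0\in\Gamma$, where $z_t=2^tz_0$. Let $g=\sum_t\varepsilon_tf_t$ be a finite random sum in $E^0$. By the contraction principle and the $R$-sectoriality of $\wt A$, the main terms in \eqref{eq:compare} satisfy
\[
\sum_\ell\E\Big\|\one_{L_\ell}\sum_t\varepsilon_t\one_{\{\tau_t>1\}}z_tR(z_t,\wt A)Z_\ell f_t\Big\|^p\lesssim\sum_\ell\E\|Z_\ell g\|^p\lesssim\E\|g\|_{E^0}^p.
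\]
For the errors we use $|f_t|_{k,i}^p\leq\E|g|_{k,i}^p$ and find
\[
\sum_t\|\one_{L_\ell}z_te_\ell(z_t)f_t\|\lesssim\sup_tF_\ell(f_t)\leq\sum_i2^{-\epsilon|i-\ell|}\big(\E|g|_{k,i}^p\big)^{1/p}.
\]
The sum over $\ell$ of the $p$th powers is again $\lesssim\E\|g\|_{E^0}^p$.
\end{proof}

\subsection{Optimality of the range of weights}

\begin{proposition}\label{prop:sharp}
Let $k=0$ and let $\lambda+A$ be invertible on $L^p(\dom,w_\gamma;X)$. If $\gamma'\geq(n-m^*)p-1$, then $(\lambda+A)^{-1}$ is not bounded in the norm of $L^p(\dom,w_{\gamma'};X)$.
\end{proposition}
\begin{proof}
We work in the coordinates of Lemma \ref{lem:flat}. By \eqref{eq:normal} there is $e\in X$ with $\cB_{m^*\#}(0,e_1)e\neq0$. Let $\psi(y')$ be a cutoff at $0$. For a small $\delta$, let $\eta$ be smooth with $\eta=1$ on $[0,\delta]$ and $\eta=0$ on $[2\delta,\infty)$. Put
\[
u_N(y)=\zeta_N(y_1)\psi(y')e,\qquad\zeta_N(t)=\frac1N\sum_{i=1}^Nt^{m^*}\eta(2^it).
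\]
As $m^*<n$, the $n$th derivatives of the functions $t^{m^*}\eta(2^it)$ have essentially disjoint supports. By scaling they are bounded in $L^p(\R_+,w_{\gamma'})$. So $\zeta_N^{(n)}$ has norm $O(N^{1/p-1})$. By Hardy's inequality and Lemma \ref{lem:flat}(1), $u_N\to0$ in $W^{n,p}(\dom,w_{\gamma'};X)$.

The function $u_1-u_N$ vanishes near $\partial\dom$, and so belongs to $D(A)$. With $u=(\lambda+A)^{-1}(\lambda+\cA)u_1\in D(A)$ we get
\[
u-u_1+u_N=(\lambda+A)^{-1}(\lambda+\cA)u_N.
\]
If the resolvent were bounded in $L^p(w_{\gamma'})$, letting $N\to\infty$ would give $u_1=u$. This is impossible, because $\tr\cB_{m^*}u_1\neq0$.
\end{proof}

\section{The parabolic problem with inhomogeneous boundary conditions}\label{sec:inh}

\subsection{Spatial traces}
Trace theorems of the following type are proved in \cite{Lin}, \cite[Theorem 7.1]{LV} and \cite{DRtrace}. We include a short argument which has no exceptional values of $\gamma$.

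\begin{lemma}\label{lem:trace}
Let $\dom=\R^d_+$ and $0<s<n$. For $|\beta|<s$ the operator $\tr D^\beta:\M\to\B^{s-|\beta|}(X)$ is bounded. For each integer $0\leq j<s$ there is a bounded operator $\mathcal E_j:\B^{s-j}(X)\to\M$ with $\tr\partial_1^i\mathcal E_jg=\delta_{ij}g$ for $0\leq i<s$.
\end{lemma}
\begin{proof}
Let $(\Delta_l)_{l\geq0}$ be a Littlewood--Paley decomposition in $(t,x')$ for the dilations $(2^{ln},2^l)$, and let $\|\cdot\|_p$ be the norm of $L^p(\R^{d-1};X)$. The intersection representation \cite[Theorem 2.1]{Lin} states that, for $r>0$,
\[
\|g\|_{\B^r(X)}\eqsim\big\|(2^{lr}\|\Delta_lg(t)\|_p)_l\big\|_{L^q(\R,v;\ell^p)}.
\]
If $K_l$ is an $L^1$-normalized dilate of a Schwartz function, then $\|K_l*g(t)\|_p\lesssim M(\|g\|_p)(t)$, where $M$ is the maximal operator in time. Recall that $M$ is bounded on $L^q(\R,v;\ell^p)$ \cite{AJ}.

For the trace we may take $k=0$, by Lemma \ref{lem:Hardy}, and we may assume that $u$ is smooth. For $i<n$ and smooth $h$,
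\[
\|h^{(i)}(0)\|_p\lesssim\int_0^{2^{-l}}y^{n-i-1}\big(\|h^{(n)}(y)\|_p+2^{ln}\|h(y)\|_p\big)\,dy.
\]
Indeed, for $l=0$ integrate $h^{(n)}$ by parts against $y^{n-i-1}$ times a cutoff, and then rescale. We apply this with $i=\beta_1$ and $h=2^{-l|\beta'|}D_{x'}^{\beta'}\Delta_lu$. Both $h^{(n)}$ and $2^{ln}h$ are sums of functions $K_l*H$, where $H$ is $u$, $\partial_tu$ or a spatial derivative of order $n$. For $2^{ln}h$ with $l\geq1$ one sees this by dividing by the symbol of $\partial_t+(-\Delta_{x'})^m$. Let $H_\ell(t)$ be the sum of the norms $\|\one_{L_\ell}H(t)\|$. H\"older's inequality on each layer gives
\[
2^{l(s-|\beta|)}\|\Delta_l\tr D^\beta u(t)\|_p\lesssim\sum_{\ell\geq l}2^{(l-\ell)(s-\beta_1)}MH_\ell(t).
\]
Since $s>\beta_1$, the first assertion follows.

For the second, let $\eta\in C_c^\infty([0,1))$ be equal to $1$ near $0$ and put
\[
\mathcal E_jg=\sum_{l\geq0}\frac{x_1^j}{j!}\,\eta(2^lx_1)\Delta_lg.
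\]
Let $G_l(t)=2^{l(s-j)}\|\Delta_lg(t)\|_p$. Let $H$ be $x_1^kD^\alpha\mathcal E_jg$ with $|\alpha|\leq k+n$, or $x_1^kD^\alpha\partial_t\mathcal E_jg$ with $|\alpha|\leq k$. Only the terms with $l\leq\ell$ contribute on $L_\ell$, and
\[
\|\one_{L_\ell}H(t)\|\lesssim\sum_{0\leq l\leq\ell}2^{(l-\ell)(n-s)}MG_l(t).
\]
Since $s<n$, the series converges in $\M$ and $\mathcal E_j$ is bounded. The traces can be read off from the partial sums.
\end{proof}

\subsection{Weighted $L^q$-$L^p$-maximal regularity}

\begin{lemma}\label{lem:lift}
Under \eqref{eq:range} and {\rm (a)--(c)}, the map $u\mapsto(\tr\cB_ju)_j$ is a retraction from $\M$ onto $\prod_j\B^{s-j}(Y_j)$.
\end{lemma}
\begin{proof}
By a partition of unity and Lemma \ref{lem:flat} we may work near $0$ in $\R^d_+$. Part (1) of that lemma applies to $E^n$, because $k+n-\frac{1+\gamma+kp}p=s<\sigma$, and likewise to $E^0$. Functions of $x'$ in $C^{\sigma-j}$ are pointwise multipliers on $\B^{s-j}$, since $\sigma-j>s-j>0$. So the map is bounded by Lemma \ref{lem:trace}.

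Let $b_j(x')$ be the coefficient of $\partial_1^j$ in $\cB_j^\Psi$ at the boundary. By \eqref{eq:normal}, $b_j(0)$ has a right inverse $r_j$. Near $0$, the function $b_j^\dagger=r_j(b_jr_j)^{-1}$ is then a right inverse of $b_j$ of class $C^{\sigma-j}$. Let the data $g_j$ be supported in a small ball about $0$, and let $\zeta$ be a cutoff on $\R^d$ which equals $1$ near that ball. Put $u_{-1}=0$ and
\[
u_j=u_{j-1}+\zeta\,\mathcal E_jb_j^\dagger\big(g_j-\tr\cB_j^\Psi u_{j-1}\big),\qquad0\leq j\leq m^*.
\]
All traces of order $\leq m^*$ stay supported in the ball. The $j$th correction establishes the condition of order $j$ and does not affect those of lower order. Hence $g\mapsto u_{m^*}$ is a bounded right inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
By Lemma \ref{lem:lift} the map is bounded, and it suffices to prove unique solvability for $g=0$. By Theorem \ref{thm:dom}, $\lambda_0+A$ is invertible and $R$-sectorial of angle $<\pi/2$ on the UMD space $E^0$. Hence $\tau\mapsto(\lambda_0+A)(\ii\tau+\lambda_0+A)^{-1}$ satisfies the $R$-bounded Mihlin condition, and is a Fourier multiplier on $L^q(\R,v;E^0)$ by \cite{FHL}. So $\partial_t+\lambda_0+A$ is an isomorphism from $W^{1,q}(\R,v;E^0)\cap L^q(\R,v;E^n_\cB)$ onto $L^q(\R,v;E^0)$.

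If the data vanish for $t<0$, then $u(t)=e^{-(t-t')(\lambda_0+A)}u(t')$ for $t'<t<0$. Thus $\|u(t)\|_{E^0}\lesssim\|u(t')\|_{E^0}$. An $A_q$-weight has infinite integral over every half line, and therefore $u(t)=0$.
\end{proof}

\end{document}
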